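\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,natbib,enumerate,epigraph}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\calx}{\mathcal{X}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\md}{\trianglerighteq}

\begin{document}

\title{Distributional Objectives and Merit: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hafalir, Kojima, Yenmez, and Yokote show that, for an ordinally concave distributional objective, their choice rule selects an optimal set of applications, merit dominates every other optimal set, and can be computed in polynomial time. This note derives all three conclusions from one invariant of steepest ascent with ties broken by merit. The proof takes about a page, involves no matroids, and relies on no outside result. It also gives a smaller running time and a brief proof of path independence.
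\end{abstract}

\maketitle

\section{Introduction}
\epigraph{\textit{The journey of a thousand li commenced with a single step.}}{-Laozi}

A university that cares about the composition of its entering class will usually find many classes equally good in that respect, and it would like merit to decide among them. It is not obvious that merit can do so. One class may have the better top student and another the better second student. Even when one class is ahead at every position, it has to be found among exponentially many candidates.

\citet{HKYY}, henceforth HKYY, resolve both difficulties when the distributional objective is \emph{ordinally concave}. Their \emph{distribution-conscious choice rule} goes through applications in order of merit and accepts those that keep an optimal composition within reach. Their main theorem says that the resulting class is optimal, is at least as good as every other optimal class position by position, and can be computed quickly (Theorem \ref{thm:main} below).

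In this note, I give a short proof of that theorem by admitting students in a different order. Start from the empty class and repeatedly add the application that gives the highest value of the objective, with merit breaking ties. Stop when every addition would lower the value. Now take any optimal class as a rival. Whenever the procedure admits a student whom the rival lacks, ordinal concavity lets us put that student into the rival, displacing at most one other, and it supplies two equalities. The first says that the rival remains optimal. The second says that the displaced student was tied with the admitted one, and so has lower merit. The rival therefore only improves in merit, and in the end it coincides with the outcome (Lemma \ref{lem:ascent}). This proves optimality, merit domination, and the correctness of a fast algorithm at once.

The original proof treats merit and computation separately, in twelve lemmas and an auxiliary theorem.\footnote{Numbering and comparisons refer to the arXiv version of HKYY.} For merit, it shows that the maximal optimal distributions form an M-convex set, builds a matroid with the help of a new base axiom, and applies a theorem of \citet{gale}. For computation, it proves a maximizer-cut theorem, finds one optimal distribution by domain reduction, and runs a second algorithm that moves among optimal distributions. The proof here has one algorithm and two lemmas, the first of which only restates the hypothesis for sets.

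The closest argument to mine is in \citet{FKY}. Their Algorithm 2 is steepest ascent from the empty set, and they prove that it finds \emph{some} maximizer of an ordinally concave set function with quadratically many evaluations. My exchange step is theirs. The same step underlies the cut theorems of HKYY and \citet{MS23}, which descend from \citet{shioura}, and my stopping argument is the one HKYY use for domain reduction. Greedy maximization under cardinal exchange conditions is older still \citep{DW,DT}. The three proofs for ordinally concave functions just mentioned use only the first of the two equalities. What I add is that the second one yields merit domination, so that steepest ascent already computes the distribution-conscious choice rule.

Tie-breaking is studied by \citet{BIK}. The proof of their Theorem 5 shows that a set function remains ordinally concave when its ties are broken by additive weights. After a passage from distributions to sets, one could combine this with \citet{FKY} to compute the lexicographically best optimal set. A further argument, such as the matroid structure of the maximizers together with Gale's theorem, would be needed to get from lexicographic superiority to merit domination. The invariant used here dispenses with both the perturbation and that further argument. In recent work, \citet{EMY} study a related rule for classes of fixed size under possibly incomplete preferences, with conditions under which the best classes are the bases of a matroid.

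Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the results. Section \ref{sec:key} presents the two lemmas, and Section \ref{sec:conclusion} concludes. The whole proof of Theorem \ref{thm:main} is in Appendix \ref{app:main}. Appendix \ref{app:aux} proves the supplementary results, which that proof does not use.

\section{Model}\label{sec:model}

\subsection{Contracts, Distributions, and Merit}
The model is that of HKYY. There are finite sets $\calc$ of \textbf{schools}, $\calt$ of \textbf{student types}, and $\calx$ of \textbf{contracts}. Each contract names a school and a student. Its \textbf{cell} is the pair $(c,t)\in\calc\times\calt$ formed by that school and that student's type. A \textbf{distribution} is a vector $\xi=(\xi_c^t)$ of non-negative integers indexed by cells, and $\xi(Y)$ counts the contracts of $Y\subseteq\calx$ in each cell. Let $\chi_{c,t}$ be the unit vector of cell $(c,t)$, and let $\chi_\emptyset=0$.

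The \textbf{distributional objective} is a function $f:\Xi^0\to\mathbb{R}_+$, where $\Xi^0$ is an arbitrary set of distributions containing $0$. Call $Y\subseteq\calx$ \textbf{feasible} if $\xi(Y)\in\Xi^0$, and put
\[
F(Y)=\begin{cases} f(\xi(Y)) & \text{if $Y$ is feasible,}\\ -\infty & \text{otherwise.}\end{cases}
\]
Write $Y+x$ for $Y\cup\{x\}$ and $Y-x$ for $Y\setminus\{x\}$, with $Y+\emptyset=Y-\emptyset=Y$.

The \textbf{merit ranking} is a strict linear order $\succ$ on $\calx$. A set $Y$ \textbf{merit dominates} $Z$, written $Y\md Z$, if $|Y|\geq|Z|$ and, for each $i\leq|Z|$, the $i$th best contract of $Y$ ranks weakly above the $i$th best contract of $Z$. Equivalently, for each $z\in\calx$, the set $Y$ has at least as many contracts weakly above $z$ as $Z$ has. Hence $\md$ is a partial order, every set dominates its subsets, and, for $x\notin Y$ and $y\in Y\cup\{\emptyset\}$,
\begin{equation}\label{eq:swap}
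Y+x-y\md Y\quad\text{whenever $y=\emptyset$ or $x\succ y$.}
\end{equation}

\subsection{Choice Rules}
A \textbf{choice rule} $C$ assigns to each $X\subseteq\calx$ a feasible subset $C(X)$ of $X$. It is \textbf{path independent} if $C(X\cup X')=C(C(X)\cup X')$ for all $X,X'\subseteq\calx$ \citep{plott}.

A subset of $X$ is \textbf{optimal} (in $X$) if it maximizes $F$ over the subsets of $X$. Optimal sets are feasible because the empty set is feasible.

In running times, comparing two contracts and evaluating $f$ each take constant time, and an evaluation outside $\Xi^0$ reports infeasibility.

\section{A Steepest-Ascent Approach to Distributional Objective and Merit}\label{sec:results}

\subsection{Two Choice Rules}
The first rule is the one defined by HKYY.

\medskip
\noindent\textbf{Distribution-Conscious Choice Rule $C^d$}
\begin{description}
\item[Input] A set $X\subseteq\calx$.
\item[Step 1] Let $\Xi^*(X)$ consist of the maximizers of $f$ on $\{\xi\in\Xi^0:\xi\leq\xi(X)\}$. Start with $k=0$ and $X_0=\emptyset$.
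\item[Step 2] Call $x\in X\setminus X_k$ \emph{eligible} if $\xi(X_k+x)\leq\xi$ for some $\xi\in\Xi^*(X)$. If no contract is eligible, return $X_k$.
\item[Step 3] Form $X_{k+1}$ by adding to $X_k$ the eligible contract of highest merit. Increase $k$ by one and repeat Step 2.
\end{description}
\medskip

The hypothesis on $f$ is the following condition, also known as semi-strict quasi M$^\natural$-concavity \citep{MS03,FS}.

\begin{definition}\label{def:oc}
The objective $f$ is \textbf{ordinally concave} if the following holds for all $\xi,\tilde\xi\in\Xi^0$. Whenever $\xi_c^t>\tilde\xi_c^t$, there is $(c',t')$, either equal to $\emptyset$ or a cell with $\xi_{c'}^{t'}<\tilde\xi_{c'}^{t'}$, for which one of these alternatives holds, with the arguments it mentions lying in $\Xi^0$:
\begin{enumerate}[(a)]
\item $f(\xi-\chi_{c,t}+\chi_{c',t'})>f(\xi)$;
\item $f(\tilde\xi+\chi_{c,t}-\chi_{c',t'})>f(\tilde\xi)$;
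\item $f(\xi-\chi_{c,t}+\chi_{c',t'})=f(\xi)$ and $f(\tilde\xi+\chi_{c,t}-\chi_{c',t'})=f(\tilde\xi)$.
\end{enumerate}
\end{definition}

\begin{theorem}[HKYY, Theorem 1]\label{thm:main}
If $f$ is ordinally concave and $X\subseteq\calx$, then
\begin{enumerate}[(i)]
\item $C^d(X)$ is an optimal subset of $X$,
\item $C^d(X)\md Z$ for every optimal subset $Z$ of $X$, and
\item $O(|\calc|\times|\calt|\times|X|^2)$ time suffices to compute $C^d(X)$.
\end{enumerate}
\end{theorem}

The proof shows that $C^d$ coincides with the following rule, which never refers to $\Xi^*(X)$.

\medskip
\noindent\textbf{Steepest-Ascent Rule $G$}
\begin{description}
\item[Input] A set $X\subseteq\calx$.
\item[Step 1] Start with $S=\emptyset$.
\item[Step 2] If no $x\in X\setminus S$ has $F(S+x)\geq F(S)$, return $S$.
\item[Step 3] Among the contracts $x\in X\setminus S$ that maximize $F(S+x)$, add to $S$ the one of highest merit. Repeat Step 2.
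\end{description}
\medskip

Since $F(S)$ never falls, $S$ is always feasible. The two rules may accept contracts in different orders.

\begin{example}\label{ex:run}
Take Example 1 of HKYY with $n=5$. Three contracts lie in different cells, and the feasible sets are those of size at most two. The value of $F$ is $0$ at the empty set, $5$ at the feasible sets containing $z$, and $1$ at $\{x\}$, $\{y\}$, and $\{x,y\}$. Let $x\succ y\succ z$ and $X=\{x,y,z\}$. Then $C^d$ accepts $x$ and then $z$. By contrast, $G$ accepts $z$ first, finds $x$ and $y$ tied, and accepts $x$.
\end{example}

\subsection{Running Time, Weaker Hypotheses, and Path Independence}
Sorting each cell in advance improves the bound in part (iii).

\begin{proposition}\label{prop:time}
If $f$ is ordinally concave, then $C^d(X)$ can be computed in time
\[
O\bigl(|X|\log|X|+|\calc|\times|\calt|\times(|C^d(X)|+1)\bigr).
\]
\end{proposition}

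HKYY remark that parts (i) and (ii) survive if Definition \ref{def:oc} is imposed only on pairs with $f(\xi)=f(\tilde\xi)$, and also under a condition called pseudo M$^\natural$-concavity, which implies that restricted version. The next statement covers both remarks.

\begin{proposition}\label{prop:weak}
Parts (i) and (ii) of Theorem \ref{thm:main} hold for $X$ as long as the requirement in Definition \ref{def:oc} holds for all $\xi,\tilde\xi\in\Xi^*(X)$.
\end{proposition}

The tools below also give their second theorem in a few lines.\footnote{For set functions, see also \citet{FS}, \citet{YHKY}, and \citet[Theorem 5]{BIK}.}

\begin{theorem}[HKYY, Theorem 2]\label{thm:pi}
If $f$ is ordinally concave, then $C^d$ is path independent.
\end{theorem}

\section{Key Lemmas and Proof Sketch of Theorem \ref{thm:main}}\label{sec:key}

The first lemma carries ordinal concavity from distributions over to sets of contracts, in the form used by \citet{YHKY}.

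\begin{lemma}\label{lem:sets}
Let $f$ be ordinally concave, let $A$ and $B$ be feasible, and let $x\in A\setminus B$. For some $y\in(B\setminus A)\cup\{\emptyset\}$, one of the following holds:
\begin{enumerate}[(a)]
\item $F(A-x+y)>F(A)$;
\item $F(B+x-y)>F(B)$;
\item $F(A-x+y)=F(A)$ and $F(B+x-y)=F(B)$.
\end{enumerate}
\end{lemma}

The second lemma holds the substance of the theorem.

\begin{lemma}\label{lem:ascent}
If $f$ is ordinally concave, then $G(X)$ is optimal in $X$ and merit dominates every optimal subset of $X$.
\end{lemma}

Its proof fixes an optimal set $Z$ and maintains an optimal set $Y$ that contains the current set $S$ and merit dominates $Z$. In Example \ref{ex:run}, start from $Y=Z=\{y,z\}$. Nothing changes when $G$ accepts $z$. When $G$ accepts $x$, Lemma \ref{lem:sets} puts $x$ into $Y$ in place of $y$, the contract that has just lost the tie. Then $Y=\{x,z\}=G(X)$.

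Theorem \ref{thm:main} follows without further use of concavity. Once an optimal set merit dominates all the others, $C^d$ can only list its members from best to worst. The running time is then that of $G$.

\section{Conclusion}\label{sec:conclusion}
Under ordinal concavity, an institution need not determine the optimal distributions before it turns to merit. It can pursue its distributional objective one application at a time and consult merit only when two applications serve the objective equally well. The exchange that shows this procedure to be optimal also shows that its outcome merit dominates every optimal set.

\appendix

\section{Main Proofs}\label{app:main}

\subsection*{Proof of Lemma \ref{lem:sets}}
Let $(c,t)$ be the cell of $x$. If some $y\in B\setminus A$ lies in the same cell, then exchanging $x$ and $y$ changes neither distribution, so (c) holds. Otherwise $\xi_c^t(A)>\xi_c^t(B)$, and Definition \ref{def:oc}, applied to $\xi(A)$ and $\xi(B)$, provides $(c',t')$. If $(c',t')=\emptyset$, take $y=\emptyset$. If not, then $\xi_{c'}^{t'}(A)<\xi_{c'}^{t'}(B)$, so we may take $y\in B\setminus A$ in cell $(c',t')$. For this $y$, the three alternatives of the definition are those of the lemma. \qed

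\subsection*{Proof of Lemma \ref{lem:ascent}}
Fix an optimal set $Z$. We show that throughout the run of $G$,
\begin{equation}\label{eq:inv}
\text{there is an optimal set $Y$ with $S\subseteq Y$ and $Y\md Z$.}
\end{equation}
At the start, take $Y=Z$. Suppose that $S$ and $Y$ satisfy \eqref{eq:inv} and that the rule adds $x$ to $S$. If $x\in Y$, keep $Y$. Otherwise, apply Lemma \ref{lem:sets} to $A=S+x$, $B=Y$, and $x$, obtaining $y\in(Y\setminus S)\cup\{\emptyset\}$. Steps 2 and 3 ensure $F(S+y)\leq F(S+x)$, so (a) fails. Since $Y$ is optimal, (b) fails. Hence
\[
F(Y+x-y)=F(Y)\qquad\text{and}\qquad F(S+y)=F(S+x).
\]
By the first equality, the set $Y+x-y$, which contains $S+x$, is optimal. By the second, either $y=\emptyset$, or $y$ was tied with $x$ in Step 3 and so $x\succ y$. Thus $Y+x-y\md Y\md Z$ by \eqref{eq:swap}, and \eqref{eq:inv} is preserved.

Now let $S=G(X)$ and take $Y$ as in \eqref{eq:inv}. Suppose that there is $x\in Y\setminus S$, and apply Lemma \ref{lem:sets} to $A=Y$, $B=S$, and $x$. Here $y=\emptyset$ because $S\subseteq Y$, and (a) fails because $Y$ is optimal. So $F(S+x)\geq F(S)$, and the rule would not have stopped. Therefore $G(X)=Y$, which is optimal and merit dominates $Z$. \qed

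\subsection*{Proof of Theorem \ref{thm:main}}
For $W\subseteq X$, every distribution between $\xi(W)$ and $\xi(X)$ is the distribution of a set between $W$ and $X$. Consequently, in the definition of $C^d$,
\begin{equation}\label{eq:elig}
\text{$x\in X\setminus X_k$ is eligible if and only if some optimal set contains $X_k+x$.}
\end{equation}

List the members of $G(X)$ as $g_1\succ\dots\succ g_r$, and suppose that $X_k=\{g_1,\dots,g_k\}$, as is true for $k=0$. If $x$ is eligible, then $G(X)\md X_k+x$ by \eqref{eq:elig} and Lemma \ref{lem:ascent}. This forces $k<r$. It also forces $g_{k+1}\succeq x$, since otherwise all $k+1$ members of $X_k+x$ would rank strictly above $g_{k+1}$. Conversely, if $k<r$, then $g_{k+1}$ is eligible because $G(X)$ is optimal. So $C^d$ adds $g_{k+1}$ when $k<r$ and stops when $k=r$. Hence $C^d(X)=G(X)$, and Lemma \ref{lem:ascent} gives (i) and (ii).

For (iii), run $G$ with $\xi(S)$ stored in an array. Each value $F(S+x)$ is obtained in constant time by raising one entry, evaluating $f$, and restoring the entry. There are at most $|X|+1$ rounds, each examining at most $|X|$ contracts. Including the initialization of the array, the time is $O(|\calc|\times|\calt|+|X|^2)$. This is within the stated bound for nonempty $X$, and for $X=\emptyset$ there is nothing to compute. \qed

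\section{Proofs of Supplementary Results}\label{app:aux}

\subsection*{Proof of Proposition \ref{prop:time}}
Contracts $x\notin S$ in the same cell give the same value of $F(S+x)$. Thus $G$ needs to examine only the best remaining contract of each cell. Split $X$ into cells and sort each by merit, in total time $O(|\calc|\times|\calt|+|X|\log|X|)$. Each of the $|C^d(X)|+1$ rounds then takes $O(|\calc|\times|\calt|)$ time. \qed

\subsection*{Proof of Proposition \ref{prop:weak}}
Steepest ascent can fail under this hypothesis,\footnote{Take two contracts in one cell, with $f(0)=1$, $f(1)=0$, and $f(2)=2$.} so we argue directly with $D=C^d(X)$. Statement \eqref{eq:elig} holds for every $f$. It shows that some optimal set contains $D$ and that none contains it strictly, so $D$ is optimal.

Let $Y\neq D$ be optimal, and let $x$ be the best contract in the symmetric difference $D\triangle Y$. Suppose that $x\notin D$, and consider the first $k$ at which $C^d$ stops or adds a contract below $x$. All members of $X_k$ belong to $D$ and rank above $x$, so $X_k+x\subseteq Y$. Then $x$ is eligible at $k$, a contradiction. Hence $x\in D\setminus Y$.

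The proof of Lemma \ref{lem:sets} uses Definition \ref{def:oc} only for $\xi(A)$ and $\xi(B)$, so it applies to $A=D$, $B=Y$, and $x$. Both sets are optimal, so (c) holds, and $Y'=Y+x-y$ is optimal for some $y\in(Y\setminus D)\cup\{\emptyset\}$. By the choice of $x$ and \eqref{eq:swap}, $Y'\md Y$. Since $|D\triangle Y'|<|D\triangle Y|$, induction on this number gives $D\md Y'\md Y$. \qed

\subsection*{Proof of Theorem \ref{thm:pi}}
Let $V\subseteq U\subseteq\calx$, $A=C^d(U)$, and $B=C^d(V)$. We make two observations.

First, if $A\subseteq V$, then $A=B$. Indeed, both sets are then optimal in both $U$ and $V$, so each merit dominates the other by Theorem \ref{thm:main}.

Second, $A\cap V\subseteq B$. If not, take $x\in(A\cap V)\setminus B$ and let $y$ be given by Lemma \ref{lem:sets}. Since $A-x+y\subseteq U$ and $B+x-y\subseteq V$, alternative (c) holds, and these sets are optimal in $U$ and $V$, respectively. By \eqref{eq:swap}, we have $B+x-y\md B$ if $y=\emptyset$ or $x\succ y$, and $A-x+y\md A$ if $y\succ x$. Theorem \ref{thm:main}(ii) and antisymmetry then give $B+x-y=B$ or $A-x+y=A$. Both are impossible because $x\in A\setminus B$.

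For any $X,X'\subseteq\calx$, the second observation gives $C^d(X\cup X')\subseteq C^d(X)\cup X'\subseteq X\cup X'$. The first then gives $C^d(X\cup X')=C^d(C^d(X)\cup X')$. \qed

\end{document}
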